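\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\ho}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\ot}{\otimes}
\newcommand{\bC}{\mathbb C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}

\begin{document}

\title{On one-sided faithful flatness over coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that faithful flatness of a Hopf algebra over a coideal subalgebra is not a left-right symmetric property. Over every field there is a finitely presented Hopf algebra with involutive antipode which is free as a left module over a right coideal subalgebra, but is not flat as a right module. This gives negative answers to Masuoka's 1994 question on the projectivity of relative Hopf modules and to the symmetry question raised by Skryabin. The example is obtained by gluing module coalgebras over a free product, starting from the non-injective monomorphism of Hopf algebras attached to a Borel subgroup of $SL_2$. We also show, using a Podle\'s sphere, that the answer to Masuoka's question remains negative if faithful flatness is assumed on both sides.
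\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a Hopf algebra with bijective antipode, and let $A\subseteq H$ be a right coideal subalgebra, i.e.\ a subalgebra with $\Delta(A)\subseteq A\ot H$. The main problem treated below is whether faithful flatness of $H$ as a left $A$-module implies faithful flatness as a right $A$-module.

Faithful flatness is the standard substitute for the freeness conjectured by Kaplansky (\cite[Question 3.5.4]{Mo}). It is also what reconciles categorical and set-theoretic notions for Hopf algebras: as explained in \cite{Ch1}, faithfully flat epimorphisms and faithfully coflat monomorphisms are bijective. It does not hold automatically, even over Hopf subalgebras. Counterexamples were given by Schauenburg \cite{Sc} and, with bijective antipodes, by Skryabin \cite{Sk2}. One therefore imposes it as a hypothesis. Under this hypothesis Takeuchi's correspondence \cite{Ta} identifies $A$ with the algebra of functions on the quotient by a ``quantum subgroup'', and $A$ is called a {\it quantum homogeneous space}.

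The hypothesis has a left and a right version, and both are in use. A quantum homogeneous space is a right coideal subalgebra over which $H$ is {\it right} faithfully flat in \cite{Kr}, and one over which $H$ is {\it left} faithfully flat in \cite{KT}. The antipode does not convert one condition into the other, because it also turns right coideals into left coideals. Still, the two conditions are equivalent for subbialgebras (\cite[Cor. 1.8]{Sn}). They both hold for the quantum symmetric spaces studied in \cite{MS} and for coideal $*$-subalgebras of CQG algebras (\cite{Ch2}), and further cases of symmetry appear in \cite[Theorem 7.4]{Sk1}.

Behind the symmetry problem lies a question of Masuoka (\cite[Question 1.9]{Ma}) about the category ${}_A\mc M^H$ of relative Hopf modules:

\begin{itemize}
\item[(I)] If $H$ is left faithfully flat over $A$, is every non-zero object of ${}_A\mc M^H$ a projective generator as an $A$-module?
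\end{itemize}

Projectivity of relative Hopf modules was known under faithful flatness for central subalgebras (\cite[Theorem 5]{Ta}) and for Hopf subalgebras (\cite[Theorem 4]{Do1}). In \cite{Sk1}, Skryabin shows that a positive answer to (I) would give a positive answer to the first of the next two questions, and he proposes the second as a weakening of (I):

\begin{itemize}
\item[(II)] Is faithful flatness of $H$ over $A$ a left-right symmetric property?
\item[(III)] If $H$ is faithfully flat over $A$ on both sides, are all relative Hopf modules projective over $A$?
\end{itemize}

He answers (III) positively when $A$ has finite weak global dimension (\cite[Theorem 8.6]{Sk1}), and leaves all three questions open in general. We show that all three have negative answers. Our main result is Theorem~\ref{th:main}:

\medskip
\noindent{\it Over every field there is a Hopf algebra which is free as a left module, and not flat as a right module, over one of its right coideal subalgebras. It can be chosen to be finitely presented, to embed in a division ring, and to satisfy $S^2=\id$.}
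\medskip

So the two definitions of a quantum homogeneous space are not equivalent. The additional properties separate this phenomenon from the pathologies in \cite{Sc,Ch1}, which come from non-bijective antipodes, and from those in \cite{Sk2}, which require Hopf algebras that are not weakly finite.

The source of the asymmetry is a non-injective monomorphism of Hopf algebras, of the kind asked for in \cite[Question 2]{Ch1}. If $B\subset SL_2$ is a Borel subgroup, the restriction map $\mc O(SL_2)\to\mc O(B)$ is such a monomorphism (\cite{BB,Ch3}). Every character of $B$ occurs in a representation of $SL_2$, either as a subrepresentation or as a quotient, and its sign decides which. We glue two copies of $\mc O(B)$ along the part carried by the non-negative characters, and let $\mc O(SL_2)$ act on one copy and $\mc O(B)$ on the other. This removes the obstruction to faithful coflatness on one side and preserves it on the other.

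Here is the plan. Section~\ref{se:1} fixes notation and states the results we quote. In Section~\ref{se:2} we describe the gluing construction in general, and prove a criterion for it to be faithfully coflat on the left (Theorem~\ref{th:glue}). Section~\ref{se:3} applies this to $SL_2$ and settles (I) and (II). Section~\ref{se:4}, which is independent of the two preceding it, settles (III) by means of a Podle\'s sphere in $\mc O_q(SL_2)$. Some remaining problems are collected in Section~\ref{se:5}.

\section{Preliminaries}\label{se:1}

We work over a field $k$, and all Hopf algebras have bijective antipode $S$. We use Sweedler notation: $c\mapsto c_1\ot c_2$ for comultiplications, $v\mapsto v_{-1}\ot v_0$ for left coactions, and $v\mapsto v_0\ot v_1$ for right coactions. The space of colinear maps between $C$-comodules is written $\ho^C(-,-)$.

The {\it coefficient space} $\cf(N)$ of a $C$-comodule $N$ is the smallest subspace of $C$ through which the coaction factors. If $D\subseteq C$ is a subcoalgebra, we identify $D$-comodules with those $C$-comodules whose coefficients lie in $D$. We use the following standard facts (\cite[Chapters 2, 3]{DNR}, \cite[\S2]{Sk1}). Every comodule is the union of its finite-dimensional subcomodules, has essential socle, and embeds in a direct sum of copies of $C$. The comodule $C$ is injective, and direct sums of injective comodules are injective. A comodule is faithfully coflat exactly when it is an injective cogenerator.

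A {\it left $H$-module coalgebra} is a coalgebra $C$ with a left action $H\ot C\to C$ which is a coalgebra map. If $X$ is a left $H$-comodule and $N$ is a left $C$-comodule, then $X\ot N$ is a left $C$-comodule through
\[
x\ot n\mapsto x_{-1}n_{-1}\ot x_0\ot n_0 .
\]
For right comodules the formula is $x\ot n\mapsto x_0\ot n_0\ot x_1n_1$.

A grouplike element $e\in C$ gives an $H$-linear coalgebra map $\pi:H\to C$, $\pi(h)=he$. Through $\pi$, every $H$-comodule $X$ becomes a $C$-comodule, isomorphic to $X\ot ke$. The space
\begin{equation}\label{eq:A}
A=\{h\in H\ |\ \pi(h_1)\ot h_2=e\ot h\}
\end{equation}
is a right coideal subalgebra of $H$, and we put $A^+=A\cap\ker\ve$. An object of ${}_A\mc M^H$ (respectively $\mc M_A^H$) is a left (respectively right) $A$-module and right $H$-comodule for which the action is colinear.

The next statement combines results of Takeuchi \cite{Ta}, Masuoka and Wigner \cite{MW}, and Masuoka \cite{Ma}. In this form it is contained in \cite[\S1 and Prop. 2.2]{Sk1}.

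\begin{theorem}\label{th:tak}
Suppose that $\pi:H\to C$ is surjective, and let $A$ be as in \eqref{eq:A}.

(a) If $H$ is an injective cogenerator as a left (right) $C$-comodule, then $C=H/HA^+$, and $H$ is a projective generator as a left (right) $A$-module. In particular it is faithfully flat on that side.

(b) If $H$ is an injective cogenerator as a left $C$-comodule, then $M\mapsto M/MA^+$ is an equivalence from $\mc M_A^H$ to the category of right $C$-comodules.
\end{theorem}

We also need two well-known computations. The first is a version of Doi's criterion by total integrals \cite{Do2}.

\begin{lemma}\label{le:basic}
(a) If there is a left $C$-colinear map $\sigma:C\to H$ with $\sigma(e)=1$, then $H$ is an injective left $C$-comodule.

(b) If $\alpha\in A$, then $u=S^{-1}(\alpha)$ satisfies $u_1\ot\pi(u_2)=u\ot e$.
\end{lemma}

\begin{proof}
(a) The map $h\ot c\mapsto h_1c\ot h_2$ is an isomorphism from the left $C$-comodule $H\ot C$ onto the cofree comodule $C\ot H$. Its inverse is $c\ot h\mapsto h_2\ot S^{-1}(h_1)c$. So $H\ot C$ is injective. The colinear maps $h\mapsto h\ot e$ and $h\ot c\mapsto h\sigma(c)$ make $H$ a direct summand of $H\ot C$.

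(b) Since $\alpha_1e\ot\alpha_2\ot\alpha_3=e\ot\alpha_1\ot\alpha_2$, we have
\[
S^{-1}(\alpha_2)\ot S^{-1}(\alpha_1)e=S^{-1}(\alpha_3)\ot S^{-1}(\alpha_2)\alpha_1e=S^{-1}(\alpha)\ot e. \qedhere
\]
\end{proof}

\section{Free products and gluing}\label{se:2}

The construction starts from the following data:
\begin{itemize}
\item Hopf algebras $K$ and $L$;
\item a left $K$-module coalgebra $D$;
\item a subcoalgebra $E\subseteq D$, with a grouplike element $e\in E$;
\item an injective coalgebra map $E\to L$ sending $e$ to $1$.
\end{itemize}
To treat the two halves uniformly we write $H_1=K$, $C_1=D$ and $H_2=C_2=L$. Thus $C_i$ is a left $H_i$-module coalgebra containing $E$. Whenever $i$ and $j$ occur together as indices of these objects, $\{i,j\}=\{1,2\}$.

Let $H=K*L$ be the coproduct of $K$ and $L$ in the category of algebras. It is a Hopf algebra with bijective antipode, containing $K$ and $L$ as Hopf subalgebras (see \cite[Lemma 2.2]{Sk2}). Define $C$ to be the pushout of left $H$-modules
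\[
H\ot_{H_1}C_1\longleftarrow H\ot E\longrightarrow H\ot_{H_2}C_2 .
\]
It is the quotient of the $H$-module coalgebra $(H\ot C_1)\oplus(H\ot C_2)$ by a sum of subspaces, each of which is the image of the difference of two coalgebra maps. Such subspaces are coideals, so $C$ is a left $H$-module coalgebra. As before, $\pi:H\to C$ is given by $\pi(h)=he$.

\begin{theorem}\label{th:glue}
(a) Assume that
\begin{itemize}
\item[(i)] $E$ is a direct summand of $D$ as a left $D$-comodule;
\item[(ii)] every simple left $D$-comodule embeds in $X\ot N$, for some left $K$-comodule $X$ and some left $E$-comodule $N$.
\end{itemize}
Then $\pi$ is surjective, and $H$ is an injective cogenerator as a left $C$-comodule.

(b) Let $N$ be a finite-dimensional right $D$-comodule such that $\ho^D(N,X\ot M)=0$ for all right $K$-comodules $X$ and all right $E$-comodules $M$. Then there is no non-zero map of right $C$-comodules $N\to H$.
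\end{theorem}

The proof needs some preparation, beginning with a normal form for $C$. This is the usual kind of normal form for modules over a coproduct (compare \cite{Be}), proved by van der Waerden's method.

Choose vector space decompositions $H_i=k1\oplus H_i'$ and $C_i=E\oplus C_i'$. We take $H_i'$ to contain all simple subcoalgebras of $H_i$ other than $k1$, which is possible because the sum of distinct simple subcoalgebras is direct. Put
\[
W_1^i=C_i',\qquad W_{n+1}^i=H_i'\ot W_n^j,\qquad W^i=\bigoplus_{n\ge1}W_n^i .
\]

\begin{lemma}\label{le:nf}
The action of $H$ on the images of $C_1$ and $C_2$ induces a bijection $E\oplus W^1\oplus W^2\to C$.
\end{lemma}

\begin{proof}
Write $Z=E\oplus W^1\oplus W^2$. Since $W^i=C_i'\oplus(H_i'\ot W^j)$, we have
\begin{equation}\label{eq:Z}
Z=C_i\oplus(H_i\ot W^j)\qquad(i=1,2).
\end{equation}
This makes $Z$ an $H_i$-module for each $i$, hence an $H$-module, and the natural map $Z\to C$ is $H$-linear. The inclusions $C_i\to Z$ are $H_i$-linear and agree on $E$, so they induce an $H$-linear map $C\to Z$. Both $Z$ and $C$ are generated by the images of $C_1$ and $C_2$, and the two composites fix these images. So the two maps are mutually inverse.
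\end{proof}

We identify $C$ with $Z$. In particular $D$ and $L$ are subcoalgebras of $C$ with intersection $E$, and $\pi$ restricts to the identity from $L\subseteq H$ to $L\subseteq C$. Define
\[
F_0=E,\qquad F_n^i=F_{n-1}\oplus W_n^i,\qquad F_n=F_n^1+F_n^2\qquad(n\ge1).
\]
Then $F_1^i=C_i$ and $F_n^1\cap F_n^2=F_{n-1}$, and $C$ is the union of the $F_n$. By \eqref{eq:Z}, $F_n^i$ is an $H_i$-submodule.

For $n\ge1$ we have $F_n=F_n^i\oplus W_n^j$, and so
\[
H_i\ot F_n=(1\ot F_n+H_i\ot F_n^i)\oplus(H_i'\ot W_n^j).
\]
The action maps the first summand onto $F_n$, and the second bijectively onto $W_{n+1}^i$. It therefore gives a surjection
\begin{equation}\label{eq:mu}
\mu:H_i\ot F_n\to F_{n+1}^i\qquad\text{with}\qquad\mu^{-1}(F_n)=1\ot F_n+H_i\ot F_n^i .
\end{equation}
By induction, all the $F_n^i$ and $F_n$ are subcoalgebras of $C$. The map $\mu$ is left $C$-colinear, and yields isomorphisms of left $C$-comodules
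\begin{equation}\label{eq:gr}
F_{n+1}^i/F_n\cong(H_i/k1)\ot(F_n/F_n^i)\cong(H_i/k1)\ot(F_n^j/F_{n-1}).
\end{equation}

Next we study the extension of colinear maps. For a left $C$-comodule $N$, put $T(N)=\ho^C(N,H)$. Call an inclusion $N'\subseteq N$ of left $C$-comodules {\it good} if the restriction map $T(N)\to T(N')$ is surjective. Split inclusions are good, and so are composites of finite or countable ascending chains of good inclusions. Part (c) below is the key point; it has the same form as the pushout-product axiom of homotopical algebra.

\begin{lemma}\label{le:good}
(a) If $N=N'+N''$ and $N'\cap N''\subseteq N''$ is good, then $N'\subseteq N$ is good.

(b) If $\mu:P\to N$ is a colinear surjection and $\mu^{-1}(N')\subseteq P$ is good, then $N'\subseteq N$ is good.

(c) If $N'\subseteq N$ is good and $X'\subseteq X$ is any inclusion of left $H$-comodules, then $X'\ot N+X\ot N'\subseteq X\ot N$ is good.
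\end{lemma}

\begin{proof}
(a) Given $f\in T(N')$, extend its restriction from $N'\cap N''$ to $N''$. The two maps agree on the intersection, so they define a map on $N$.

(b) Given $f\in T(N')$, extend $f\mu$ from $\mu^{-1}(N')$ to $P$. The extension vanishes on $\ker\mu$, so it descends to $N$.

(c) There is a bijection, natural in $X$ and $N$,
\[
\ho_k(X,T(N))\to T(X\ot N),\qquad\varphi\mapsto\bigl(x\ot n\mapsto x_{-1}\,\varphi(x_0)(n)\bigr).
\]
Its inverse sends $f$ to the map $x\mapsto\bigl(n\mapsto S(x_{-1})f(x_0\ot n)\bigr)$. Both formulas produce colinear maps because $\pi$ is $H$-linear, and they are mutually inverse by the antipode axiom.

A colinear map $f:X'\ot N+X\ot N'\to H$ thus corresponds to two linear maps $\varphi_1:X'\to T(N)$ and $\varphi_2:X\to T(N')$, with $\varphi_1(x)|_{N'}=\varphi_2(x)$ for $x\in X'$. On a vector space complement of $X'$, lift $\varphi_2$ through the surjection $T(N)\to T(N')$. Together with $\varphi_1$ this gives a linear map $X\to T(N)$, and the corresponding element of $T(X\ot N)$ extends $f$.
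\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glue} (a)]
We first show that $E\subseteq C$ is good. The inclusion $E\subseteq C_1$ is good by (i). To handle $E\subseteq C_2=L$, consider
\[
R=\{h\in H\ |\ \pi(h_1)\ot h_2\in L\ot H\},
\]
the largest $L$-subcomodule of the left $C$-comodule $H$. It is stable under left multiplication by $L$, so it is a Hopf module over $L$. By the fundamental theorem of Hopf modules (\cite[1.9.4]{Mo}), it is an injective $L$-comodule. Every colinear map $E\to H$ takes values in $R$, and therefore extends to $L$.

Thus $F_{n-1}\subseteq F_n^i$ is good for $n=1$ and $i=1,2$. Suppose this holds for some $n\ge1$ and both values of $i$. By Lemma~\ref{le:good} (a), $F_n^i\subseteq F_n$ is good. By Lemma~\ref{le:good} (c), so is
\[
1\ot F_n+H_i\ot F_n^i\subseteq H_i\ot F_n .
\]
By \eqref{eq:mu} and Lemma~\ref{le:good} (b), so is $F_n\subseteq F_{n+1}^i$. Hence every step in the chain
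\begin{equation}\label{eq:chain}
E=F_0\subseteq F_1^1\subseteq F_1\subseteq F_2^1\subseteq F_2\subseteq\cdots
\end{equation}
is good, and $E\subseteq C$ is good.

The composite $E\to L\subseteq H$ is left $C$-colinear and sends $e$ to $1$. Extending it to $C$ and applying Lemma~\ref{le:basic} (a), we find that $H$ is an injective left $C$-comodule.

Now let $\mc G$ be the class of left $C$-comodules which embed in a direct sum of copies of $H$. Such direct sums are injective and socles are essential, so a comodule belongs to $\mc G$ as soon as all of its simple subcomodules do. Consequently $\mc G$ is closed under extensions and ascending unions, as well as under subcomodules.

The class $\mc G$ contains every left $H$-comodule. It is therefore closed under $X\ot-$ for every left $H$-comodule $X$, because $X\ot H$ is an $H$-comodule. It also contains all $L$-comodules, and in particular all $E$-comodules. By (ii) it contains all simple $D$-comodules, and hence all $D$-comodules.

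So $E$ and $C_i/E$ lie in $\mc G$. By \eqref{eq:gr} and induction, so does every $F_n^i/F_{n-1}$. As $F_n/F_n^1\cong F_n^2/F_{n-1}$, all successive quotients in \eqref{eq:chain} lie in $\mc G$. Hence $C\in\mc G$, which means that $H$ is a cogenerator. Finally, the coefficients of any comodule in $\mc G$ lie in $\pi(H)$, so $\pi(H)=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glue} (b)]
All comodules in this proof are right comodules. The class of $C$-comodules $P$ with $\ho^C(N,P)=0$ is closed under direct sums, extensions and directed unions. The filtration of $H=K*L$ by length of words consists of subcomodules. By the normal form for free products, its successive quotients are direct sums of alternating tensor products of $K/k1$ and $L/k1$. It therefore suffices to prove that
\begin{equation}\label{eq:van}
\ho^C(N,Y_1\ot\cdots\ot Y_n\ot ke)=0
\end{equation}
whenever each $Y_r$ is a comodule over one of the two factors, say $H_{i_r}$.

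We use induction on $n$. The case $n=0$ is the hypothesis with $X=k$ and $M=ke$. Let $n\ge1$. Passing to finite-dimensional subcomodules and then to composition factors, we may assume that each $Y_r$ is simple. If some $Y_r$ is trivial, or if $i_r=i_{r+1}$ for some $r$, the product can be shortened and we are done. So assume that the indices alternate and that $\cf(Y_r)\subseteq H_{i_r}'$ for all $r$.

Put $M_r=Y_r\ot\cdots\ot Y_n\ot ke$ and $M_{n+1}=ke$. Since
\[
H_i'(E\oplus W^j)\subseteq C_i+W^i=E\oplus W^i,
\]
descending induction gives $\cf(M_r)\subseteq E\oplus W^{i_r}$ for $r\le n$. By Lemma~\ref{le:nf} we also have
\begin{equation}\label{eq:int}
D\cap(E\oplus W^2)=E.
\end{equation}

Let $f:N\to M_1$ be colinear. Its image is a $D$-comodule. If $i_1=2$, this image is an $E$-comodule by \eqref{eq:int}, and the hypothesis with $X=k$ gives $f=0$.

If $i_1=1$, then $\cf(M_2)\subseteq E\oplus W^2$. By \eqref{eq:int}, the largest $D$-subcomodule
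\[
M=\{v\in M_2\ |\ v_0\ot v_1\in M_2\ot D\}
\]
of $M_2$ is an $E$-comodule. Let $\sum y\ot v\in Y_1\ot M_2$ lie in the image of $f$, so that
\[
\sum y_0\ot v_0\ot y_1v_1\in Y_1\ot M_2\ot D.
\]
The map $y\ot v\ot c\mapsto y_0\ot v\ot S(y_1)c$ preserves $Y_1\ot M_2\ot D$, because $D$ is a $K$-submodule of $C$. Applying it gives $\sum y\ot v_0\ot v_1\in Y_1\ot M_2\ot D$. Thus $f$ takes values in $Y_1\ot M$, and $f=0$ by hypothesis. This proves \eqref{eq:van}.
\end{proof}

\section{Failure of symmetry}\label{se:3}

We can now answer (I) and (II).

\begin{theorem}\label{th:main}
Over every field there are a Hopf algebra $\widetilde H$ and a right coideal subalgebra $A\subseteq\widetilde H$ such that:

(a) $\widetilde H$ is finitely presented as an algebra, embeds in a division ring, and satisfies $S^2=\id$;

(b) $\widetilde H$ is a free left $A$-module, and in particular is left faithfully flat;

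(c) $\widetilde H$ is not flat as a right $A$-module;

(d) some object of ${}_A\mc M^{\widetilde H}$ is not flat as an $A$-module.
\end{theorem}

We first specify the data to be glued. Let
\[
K=\mc O(SL_2)=k[a,b,c,d]/(ad-bc-1),
\]
with
\begin{align*}
\Delta(a)&=a\ot a+b\ot c,&\Delta(b)&=a\ot b+b\ot d,\\
\Delta(c)&=c\ot a+d\ot c,&\Delta(d)&=c\ot b+d\ot d.
\end{align*}
The antipode exchanges $a$ and $d$, and changes the signs of $b$ and $c$. Let $L=\mc O(B)=k[g^{\pm1},z]$ be the Hopf algebra of the upper triangular subgroup, so that $g$ is grouplike and $\Delta(z)=g\ot z+z\ot g^{-1}$. The restriction map $p:K\to L$ sends $a,b,c,d$ to $g,z,0,g^{-1}$ respectively.

Regular functions on $SL_2/B\cong\mathbb P^1$ are constant, that is,
\begin{equation}\label{eq:mono}
\{h\in K\ |\ h_1\ot p(h_2)=h\ot1\}=k.
\end{equation}
This is the condition which makes $p$ a monomorphism of Hopf algebras (\cite{Ch3}).

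Let $D=k[\bar g^{\pm1},\bar z]$ be a second copy of $L$, regarded as a left $K$-module coalgebra through $p$. Put
\[
E={\rm span}\{\bar g^{\,r}\bar z^{\,s}\ |\ r\ge s\ge0\},\qquad e=\bar1,
\]
and embed $E$ in $L$ by removing the bars.

\begin{lemma}\label{le:data}
The space $E$ is a subcoalgebra of $D$, and these data satisfy conditions (i) and (ii) of Theorem~\ref{th:glue} (a). The right $D$-comodule $N=k\bar g^{-1}$ satisfies the hypothesis of Theorem~\ref{th:glue} (b).
\end{lemma}

\begin{proof}
We have
\[
\Delta(\bar g^{\,r}\bar z^{\,s})=\sum_{l=0}^s\binom sl\,\bar g^{\,r+s-l}\bar z^{\,l}\ot\bar g^{\,r-l}\bar z^{\,s-l}.
\]
Give the monomial $\bar g^{\,r}\bar z^{\,s}$ the degree $r-s$. In the formula above, all right tensorands have degree $r-s$, and all left tensorands have degree at least $r-s$. So the homogeneous components of $D$ are left subcomodules, and the sum $E$ of the components of non-negative degree is a subcoalgebra. This gives (i).

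The filtration by powers of $\bar z$ shows that $D$ is pointed. Its simple comodules are the lines $k\bar g^{\,n}$, $n\in\mathbb Z$, and those with $n\ge0$ are the simple $E$-comodules. Since $(p\ot\id)\Delta(c)=g^{-1}\ot c$, for $n<0$ the element $c^{-n}$ spans a left $D$-subcomodule of $K\cong K\ot ke$ isomorphic to $k\bar g^{\,n}$. This gives (ii).

For the last assertion, we may assume that $M$ is simple, say $M=k\bar g^{\,n}$ with $n\ge0$. As every $K$-comodule embeds in a direct sum of copies of $K$, we may also assume that $X=K$. A right colinear map $N\to K\ot M$ then amounts to an element $h\in K$ with
\[
h_1\ot p(h_2)=h\ot g^{-n-1}.
\]
Since $(\id\ot p)\Delta(c)=c\ot g$, it follows from \eqref{eq:mono} that $hc^{n+1}$ is a scalar. This scalar is zero because $\ve(c)=0$. As $K$ is a domain, $h=0$.
\end{proof}

Let $H=K*L$, $C$ and $\pi$ be the result of gluing these data, and define $A$ by \eqref{eq:A}. Note that $g$ and $\bar g$ are the same element of $C$, whereas $g^{-1}$ and $\bar g^{-1}$ are different. By Lemma~\ref{le:data} and Theorem~\ref{th:glue}, $\pi$ is surjective, $H$ is an injective cogenerator as a left $C$-comodule, and for $w\in H$,
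\begin{equation}\label{eq:nosemi}
w_1\ot\pi(w_2)=w\ot\bar g^{-1}\quad\Longrightarrow\quad w=0.
\end{equation}
In particular, the dual form of (II) already has a negative answer.

\begin{corollary}\label{co:coflat}
The Hopf algebra $H=\mc O(SL_2)*\mc O(B)$ is left faithfully coflat, but not right faithfully coflat, over its left module factor coalgebra $C$.
\end{corollary}

The failure of flatness on the right can be seen on two explicit elements.

\begin{proposition}\label{pr:xy}
The elements $x=cg$ and $y=dg$ belong to $A$ and span a right coideal of $H$. They are left linearly independent over $A$, although $dx=cy$ in $H$.
\end{proposition}

\begin{proof}
We have
\[
\Delta(x)=x\ot ag+y\ot x,\qquad\Delta(y)=x\ot bg+y\ot y,
\]
so $x$ and $y$ span a right coideal. Since $\pi(g)=\bar g$, we get $\pi(x)=c\cdot\bar g=0$ and $\pi(y)=d\cdot\bar g=e$. Hence $x,y\in A$. The relation $dx=cy$ holds because $c$ and $d$ commute.

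Suppose that $\alpha x+\beta y=0$ with $\alpha,\beta\in A$. Then $\alpha c+\beta d=0$. Put $u=S^{-1}(\alpha)$ and $v=S^{-1}(\beta)$. Applying $S^{-1}$ gives
\begin{equation}\label{eq:cuav}
cu=av.
\end{equation}
By Lemma~\ref{le:basic} (b) and the $H$-linearity of $\pi$,
\begin{align*}
(\id\ot\pi)\Delta(du)&=cu\ot\bar z+du\ot\bar g^{-1},\\
(\id\ot\pi)\Delta(bv)&=av\ot\bar z+bv\ot\bar g^{-1}.
\end{align*}
By \eqref{eq:cuav}, the element $w=du-bv$ satisfies the condition on the left of \eqref{eq:nosemi}. Therefore $du=bv$. Using this, \eqref{eq:cuav} and the commutativity of $K$, we obtain
\[
u=(ad-bc)u=abv-bav=0,\qquad v=(da-cb)v=dcu-cdu=0.
\]
So $\alpha=\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\widetilde H=H\ot k[t^{\pm1}]$ with $t$ grouplike, and regard $A$ as a right coideal subalgebra of $H\ot1$. As a left or right $A$-module, $\widetilde H$ is a countable direct sum of copies of $H$.

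(a) The algebras $K$, $L$ and $k[t^{\pm1}]$ are finitely presented and have involutive antipodes, so the same holds for $\widetilde H$. Both $K$ and $L$ are commutative domains. By the normal form for free products, $H$ embeds in the coproduct over $k$ of their fields of fractions. By theorems of Cohn (\cite[Chapters 4, 5]{Co}), a coproduct of fields over a common subfield is a free ideal ring, and every free ideal ring embeds in a division ring. If $H$ embeds in the division ring $Q$, then $\widetilde H$ embeds in the Ore domain $Q[t^{\pm1}]$, and hence in a division ring.

(b) By Theorem~\ref{th:tak} (a), $H$ is a projective generator as a left $A$-module. It is countably generated, since it has countable dimension. Let $U$ be the free left $A$-module of countably infinite rank. Each of $\widetilde H$ and $U$ is then a direct summand of the other, and each is isomorphic to a countable direct sum of copies of itself. Eilenberg's swindle gives $\widetilde H\cong\widetilde H\oplus U\cong U$.

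(c) By Proposition~\ref{pr:xy}, the map of left $A$-modules
\[
A^2\to A,\qquad(\alpha,\beta)\mapsto\alpha x+\beta y
\]
is injective. After applying $\widetilde H\ot_A-$ it has $(d,-c)$ in its kernel. So $\widetilde H$ is not a flat right $A$-module.

(d) The left ideal $Ax+Ay$ is a subcomodule of $A$, so $A/(Ax+Ay)$ is an object of ${}_A\mc M^{\widetilde H}$. The computation in (c) shows that ${\rm Tor}_1^A(\widetilde H,A/(Ax+Ay))\ne0$, so this object is not flat.
\end{proof}

\begin{remark}
Left faithful flatness forces the {\it right} ideal $xA+yA$ to be all of $A$, and this can be checked by hand. Since $gz$ and $g^2$ lie in the image of $E$, both $s=a-cgz$ and $s=b-dgz$ satisfy $(\pi\ot\id)\Delta(s)=\bar g\ot s$. So $g^{-1}(a-cgz)$ and $g^{-1}(b-dgz)$ belong to $A$, and
\[
y\cdot g^{-1}(a-cgz)-x\cdot g^{-1}(b-dgz)=1 .
\]
The left ideal $Ax+Ay$, on the other hand, is proper by part (d) of the proof. Thus $A$ is a simple object of $\mc M_A^H$, by Theorem~\ref{th:tak} (b), but not of ${}_A\mc M^H$.
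\end{remark}

\section{The two-sided version of the problem}\label{se:4}

We now assume faithful flatness on both sides and turn to (III). Here no free products are needed. Let $k=\bC$, let $q\in\bC^\times$ be a non-root of unity, and from now on let $H=\mc O_q(SL_2)$.

\begin{theorem}\label{th:two}
There is a right coideal subalgebra $A$ of $H=\mc O_q(SL_2)$ such that $H$ is left and right faithfully flat over $A$, while $\mc M_A^H$ contains an object of infinite flat dimension over $A$. The coalgebra $H/HA^+$ is not cosemisimple.
\end{theorem}

Passing to opposite algebras gives the same statement for left Hopf modules. In particular, the finiteness assumption in \cite[Theorem 8.6]{Sk1} cannot be omitted, even when $H$ is noetherian and cosemisimple.

Our conventions are those of \cite{Ja}. The Hopf algebra $U=U_q(\mathfrak{sl}_2)$ has generators $\sE,\sF,\sK^{\pm1}$, with $\sK$ grouplike and
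\[
\Delta(\sE)=\sE\ot1+\sK\ot\sE,\qquad\Delta(\sF)=\sF\ot\sK^{-1}+1\ot\sF .
\]
The Hopf algebra $H$ consists of the matrix coefficients of the finite-dimensional $U$-modules of type $1$, and these modules are the finite-dimensional right $H$-comodules. They are semisimple, and each simple one is a direct summand of a tensor power of $V=\bC v_+\oplus\bC v_-$. Here $\sK v_\pm=q^{\pm1}v_\pm$, $\sE v_-=v_+$, $\sF v_+=v_-$ and $\sE v_+=\sF v_-=0$.

Put
\[
\theta=\sE-q(q-q^{-1})^2\sK\sF+2\sK,\qquad R=\bC[\theta]\subset U.
\]
Then $R$ is a polynomial ring, $\ve(\theta)=2$, and $\Delta(\theta)=(\theta-2\sK)\ot1+\sK\ot\theta$. So $\Delta(R)\subseteq U\ot R$, and $V\ot N$ is an $R$-module for every $R$-module $N$. The numbers $\lambda_n=q^n+q^{-n}$, $n\ge0$, are pairwise distinct. Define
\[
P_0=R/(\theta-2),\qquad P_n=R/(\theta-\lambda_n)^2\quad(n\ge1).
\]

\begin{lemma}\label{le:fusion}
There are isomorphisms of $R$-modules
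\[
V\ot P_0\cong P_1,\qquad V\ot P_1\cong P_2\oplus P_0\oplus P_0,\qquad V\ot P_n\cong P_{n+1}\oplus P_{n-1}\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
On $V\ot N$, the element $\theta$ acts by
\begin{align*}
v_-\ot m&\mapsto v_+\ot m+q^{-1}v_-\ot\theta m,\\
v_+\ot m&\mapsto qv_+\ot\theta m-(q-q^{-1})^2v_-\ot m.
\end{align*}
Regard $\Lambda=\bC[\xi^{\pm1}]$ as an $R$-algebra through $\theta\mapsto\xi+\xi^{-1}$. It is free with basis $1,\,(q-q^{-1})\xi$. Identify this basis with $v_-,v_+$. The formulas above then say that $V\ot N\cong\Lambda\ot_RN$, where $\theta$ acts on the right-hand side as multiplication by $\eta=q\xi+q^{-1}\xi^{-1}$.

Write $\Lambda_l=\Lambda/(\xi-q^l)^2$ for $l\in\mathbb Z$. Since $\xi+\xi^{-1}-\lambda_n=\xi^{-1}(\xi-q^n)(\xi-q^{-n})$, we have
\[
\Lambda\ot_RP_0=\Lambda_0,\qquad\Lambda\ot_RP_n\cong\Lambda_n\oplus\Lambda_{-n}\quad(n\ge1).
\]
On $\Lambda_l$, the operator $\eta$ has the single eigenvalue $\lambda_{|l+1|}$. The derivative of $\eta$ at $q^l$ is $q-q^{-2l-1}$, which vanishes only for $l=-1$. So $\Lambda_l\cong P_{|l+1|}$ for $l\ne-1$, and $\Lambda_{-1}\cong P_0\oplus P_0$.
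\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $\pi:H\to R^*$ be the restriction of functionals, and let $C$ be its image. The kernel of $\pi$ is a coideal because $R$ is a subalgebra, and a left ideal because $\Delta(R)\subseteq U\ot R$. So $C$ is a left module factor coalgebra of $H$. Let $A$ be given by \eqref{eq:A}, with $e=\pi(1)$.

The trivial $U$-module restricts to $P_0$. By Lemma~\ref{le:fusion} and the Krull--Schmidt theorem, every simple right $H$-comodule restricts to a direct sum of modules $P_n$, and every $P_n$ occurs. Therefore
\[
C=\bigoplus_{n\ge0}P_n^*,
\]
where $P_n^*$ is the coalgebra dual to the algebra $P_n$. In particular $C$ is not cosemisimple.

Each algebra $P_n$ is isomorphic to $\bC$ or to $\bC[s]/(s^2)$, so $P_n\cong P_n^*$ as $P_n$-modules. As a right $H$-comodule, $H$ is a direct sum of simple comodules, all of which occur. As a left $H$-comodule, it is a direct sum of their duals. So on either side, the $C$-comodule $H$ is a direct sum of copies of the $P_n^*$ in which every $n$ occurs. It is thus an injective cogenerator on both sides. By Theorem~\ref{th:tak} (a), $H$ is left and right faithfully flat over $A$, and $C=H/HA^+$.

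Under the equivalence of Theorem~\ref{th:tak} (b), the right $C$-comodule $V\cong P_1$ corresponds to the Hopf module $V\ot A$, which is free of rank two over $A$. Now $P_1$ is a non-split extension of its simple quotient by itself. So there is a non-split exact sequence
\begin{equation}\label{eq:per}
0\to M\to V\ot A\to M\to0
\end{equation}
in $\mc M_A^H$.

This sequence does not split over $A$ either, by the usual Maschke-type averaging argument. Indeed, let $\int:H\to\bC$ be the integral with $\int1=1$, and suppose that $f:M\to V\ot A$ is an $A$-linear section. Then
\[
\tilde f(m)=f(m_0)_0\int\bigl(f(m_0)_1S(m_1)\bigr)
\]
is again an $A$-linear section. It is colinear because of the identity
\[
h_1\int\bigl(h_2S(h')\bigr)=\int\bigl(hS(h'_1)\bigr)\,h'_2 ,
\]
and this is a contradiction.

So $M$ is not projective over $A$. By \eqref{eq:per} it is finitely presented, hence not flat. It is also its own first syzygy, so its flat dimension is infinite.
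\end{proof}

\begin{remark}
The algebra $A$ consists of the elements annihilated by the twisted primitive element $\theta-2$. It is therefore one of Podle\'s's quantum spheres \cite{Po}, in the description of \cite{DK}. M\"uller and Schneider \cite{MS} prove faithful flatness, and cosemisimplicity of $C$, when the twisted primitive element acts semisimply. Here it does not act semisimply, but faithful flatness survives. The model for this example is the singular primitive quotient of $U(\mathfrak{sl}_2)$, which has infinite global dimension (\cite{St}), and Lemma~\ref{le:fusion} is the familiar pattern of translation off a wall. Classically, Matsushima's theorem says that an affine homogeneous space of a complex reductive group has reductive stabilizer. Theorem~\ref{th:two} shows that the literal quantum analogue is false.
\end{remark}

\section{Some comments and problems}\label{se:5}

In Theorem~\ref{th:main}, flatness itself fails on the right. This leaves room for a weaker form of symmetry.

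\begin{question}
Suppose that $H$ is left faithfully flat and right flat over a right coideal subalgebra $A$. Must it be right faithfully flat?
\end{question}

By \cite[Theorem 7.4]{Sk1}, the answer is positive if $H/HA^+$ has a proper right coideal of finite codimension, or if all simple left $A$-modules are finite-dimensional.

The construction of Section~\ref{se:3} also makes essential use of the size of a free product. The algebra $A$ there contains a free left ideal of rank two, and $H$ is far from noetherian. Theorem~\ref{th:two} shows that (I) and (III) fail for noetherian Hopf algebras, but it says nothing about (II).

\begin{question}
Is faithful flatness over a right coideal subalgebra $A\subseteq H$ a symmetric property when $H$ is noetherian? Is it symmetric when $A$ is finitely generated as an algebra?
\end{question}

\end{document}
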